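\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\ch}{{\rm ch}}

\title{\bf Complete multipartite graphs at and near the Noel--West--Wu--Zhu bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noel, West, Wu and Zhu proved that a $k$-chromatic graph with $n$ vertices is $\ell$-choosable whenever $\ell\ge k$ and $n+k\le 3\ell+1$. Zhu and Zhu found all non-$k$-choosable complete $k$-partite graphs with $2k+2$ vertices, and asked for which graphs the general bound is sharp. We answer this question for all sufficiently large complete multipartite graphs. In particular, for large $k$, we find all non-$k$-choosable complete $k$-partite graphs with $2k+3$ or $2k+4$ vertices. This follows from a structure theorem that holds for every fixed $c$: if a complete $k$-partite graph is not $\ell$-choosable, where $\ell\ge k$ and $n+k\le 3\ell+c$, then, apart from boundedly many vertices, its non-singleton parts all have the same size. We also determine the largest choice number of a $k$-chromatic graph with $n$ vertices for all large $n\le 3k$, which confirms a conjecture of Noel in this range.
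\end{abstract}

\section{Introduction}

Let $L$ assign a set $L(v)$ of colours, called a \emph{list}, to each vertex $v$ of a graph $G$. An \emph{$L$-colouring} is a proper colouring that gives every vertex a colour from its list. The graph is \emph{$\ell$-choosable} if it has an $L$-colouring whenever all lists have at least $\ell$ colours, and the least such $\ell$ is its \emph{choice number} $\ch(G)$. These notions are due to Vizing \cite{Vizing} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}. We always have $\ch(G)\ge\chi(G)$, and $G$ is \emph{chromatic-choosable} when equality holds. See \cite{Survey} for a recent survey.

The choice number is not bounded by a function of the chromatic number, but the two agree for graphs with few vertices. The following theorem of Noel, Reed and Wu settled a conjecture of Ohba \cite{Ohba2002}.

\begin{theorem}[\cite{NRW}]\label{thm-NRW}
If $\chi(G)\le k$ and $|V(G)|\le 2k+1$, then $G$ is $k$-choosable.
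\end{theorem}

Noel, West, Wu and Zhu extended it to graphs of any order.

\begin{theorem}[\cite{NWWZ}]\label{thm-NWWZ}
If $G$ is $k$-chromatic and has $n$ vertices, then
\[\ch(G)\le\max\left\{k,\left\lceil\frac{n+k-1}{3}\right\rceil\right\}.\]
\end{theorem}

The edge-maximal $k$-chromatic graphs are the complete $k$-partite graphs, and we study the sharpness of these theorems among them. We write $K_{p_1\star a_1,p_2\star a_2,\ldots}$ for the complete multipartite graph that has $a_i$ parts of size $p_i$, omitting $a_i$ when it is $1$. Extending a result of Kierstead \cite{Kierstead}, Ohba \cite{Ohba2004} showed that equality holds in Theorem \ref{thm-NWWZ} for every graph $K_{3\star q,1\star(k-q)}$. Enomoto, Ohba, Ota and Sakamoto \cite{EOOS} showed that $K_{5,2\star(k-1)}$ is not $k$-choosable for $k\ge2$, and that $K_{4,2\star(k-1)}$ and $K_{3\star(k/2+1),1\star(k/2-1)}$ are not $k$-choosable for even $k$.

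Zhu and Zhu \cite{ZZ} proved that the last two graphs are the only non-$k$-choosable complete $k$-partite graphs on $2k+2$ vertices. In \cite{ZZbad} they also determined the non-$k$-choosable subgraphs of these two graphs. At the end of \cite{ZZ} they asked for a characterization of the graphs that attain the bound $\lceil (n+k-1)/3\rceil$. For $n\ge 2k+2$, these are the graphs that are not $\ell$-choosable, where $\ell\ge k$ is the integer with $n+k-3\ell\in\{2,3,4\}$. Their theorem is the case $\ell=k$, $n+k-3\ell=2$.

Our main result treats all cases, provided that the graph is large. Let $q_m$ be the number of parts of $G$ of size at least $m$.

\begin{theorem}\label{thm-main}
There is an integer $n_0$ with the following property. Let $G$ be a complete $k$-partite graph with $n\ge n_0$ vertices, and suppose that $\ell\ge k$ and $n+k\le 3\ell+4$. Then $G$ fails to be $\ell$-choosable if and only if one of the following holds.
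\begin{enumerate}
\item[\rm(A)] $(m-1)(k+q_m-1)\ge m\ell$ for some integer $m\ge3$.
\item[\rm(B)] $\ell=k$, no part is a singleton, and some part has size at least $4$ if $k$ is even, or at least $5$ if $k$ is odd.
\end{enumerate}
\end{theorem}

For $\ell=k$ the theorem covers all graphs with at most $2k+4$ vertices, and (A) reads $(m-1)(q_m-1)\ge k$. For example, it gives the following list.

\begin{corollary}
For large $k$, the non-$k$-choosable complete $k$-partite graphs with $2k+3$ vertices are $K_{5,2\star(k-1)}$ and
\begin{itemize}
\item $K_{3\star(k+3)/2,\,1\star(k-3)/2}$, if $k$ is odd;
\item $K_{4,3,2\star(k-2)}$, $K_{4,3\star(k/2),1\star(k/2-1)}$ and $K_{3\star(k/2+1),2,1\star(k/2-2)}$, if $k$ is even;
\item $K_{4\star(k/3+1),1\star(2k/3-1)}$, if $3$ divides $k$.
\end{itemize}
\end{corollary}

Noel \cite{Noel} conjectured that, among $k$-chromatic graphs with $n$ vertices, the choice number is maximized by a complete $k$-partite graph whose largest part has size $\lceil n/k\rceil$. As noted in \cite{NWWZ}, this holds if $n\le 2k+1$, and if $n\le 3k$ and $n+k$ is even. We obtain the odd case for large $n$.

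\begin{corollary}\label{cor-Noel}
Suppose that $n\ge n_0$, $2k+2\le n\le 3k$ and $n+k$ is odd. Then the largest choice number of a $k$-chromatic graph with $n$ vertices is $\lceil (n+k-2)/3\rceil$. It is attained by a complete $k$-partite graph whose largest part has size $3$.
\end{corollary}

Theorem \ref{thm-main} comes from a structure theorem in which $4$ is replaced by an arbitrary constant.

\begin{theorem}\label{thm-structure}
For every integer $c\ge 2$ there is an integer $K$ with the following property. Let $G$ be a complete $k$-partite graph with $n\ge K$ vertices and $s$ singleton parts. Suppose that $G$ is not $\ell$-choosable, where $\ell\ge k$ and $e:=n+k-3\ell\le c$. Then there is an integer $m$ with $2\le m\le e+1$ such that all but at most $K$ vertices lie in parts of size $1$ or $m$. If neither {\rm(A)} nor {\rm(B)} holds, then moreover:
\begin{enumerate}[\rm(i)]
\item if $m\ge3$, then $e\ge 3m-4$;
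\item if $m=2$, then $s+\ell-k\ge1$ and $e\ge 2s+3(\ell-k)+3$.
\end{enumerate}
\end{theorem}

Both (i) and (ii) force $e\ge5$, so the ``only if'' part of Theorem \ref{thm-main} follows. For $\ell=k$, the bound in (i) is attained for every $m\ge3$, and the bound in (ii) for every $s\ge1$. In particular, Theorem \ref{thm-main} becomes false if $4$ is replaced by $5$. The proof gives no explicit value of $n_0$. It does not use the theorem of Zhu and Zhu, and it does not replace that theorem for small $k$.

We now sketch the proof. After some reductions there are three cases. If almost all parts have size 2, we show that these parts can be coloured last, as long as the other parts use few colours from each of two fixed sets. If there are many singletons and $\ell-k$ is bounded, we use the near acceptable colourings and the counting of frequent colours from \cite{NRW} to find a special set $A$ of $\ell$ colours. As in \cite{NRW,ZZ}, we then colour as many vertices as possible with colours outside $A$. Moving colours between parts, an idea taken from \cite{ZZ}, shows that almost every non-singleton part receives exactly one colour, which misses exactly one of its vertices. This determines the lists closely enough to decide colourability. If $\ell-k$ is large, we merge pairs of vertices and apply Hall's Theorem, following \cite{Kierstead,NWWZ}.

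Section \ref{sec-examples} contains the constructions and the proof of Corollary \ref{cor-Noel}. Section \ref{sec-notation} sets up the reductions and states two propositions. The first is proved in Section \ref{sec-two}, and the second in Sections \ref{sec-near}--\ref{sec-large}. Theorem \ref{thm-structure} is deduced in Section \ref{sec-final}.

\section{Some graphs that are not $\ell$-choosable}\label{sec-examples}

A graph satisfying (B) is not $k$-choosable by the results of \cite{EOOS} quoted above. For (A) we use a standard construction (see \cite{NWWZ}). Take $N=k+q_m-1$ colours. Condition (A) says that $m(N-\ell)\ge N$, so the colours can be covered by $m$ sets of size $N-\ell$. In each part of size at least $m$, give the complements of these sets to $m$ of the vertices. Give the other vertices arbitrary $\ell$-sets of the $N$ colours. Every part of size at least $m$ needs two colours, so a colouring needs $k+q_m>N$ colours. This proves the ``if'' part of Theorem \ref{thm-main}.

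The next two examples attain the bounds of Theorem \ref{thm-structure}. In both, $\ell=k$, and neither (A) nor (B) holds when $k$ is large.

\begin{example}
Let $m\ge3$, let $t$ be a multiple of $4$, and let $k=(m-1)t$. The graph $K_{4(m-1),\,m\star(t-1),\,1\star(k-t)}$ has $2k+3m-4$ vertices. Take disjoint sets $A,B$ with $|A|=k$ and $|B|=t$; complements are taken in $A\cup B$. Every singleton has list $A$. In each part of size $m$, the lists are $A$ and the complements of $m-1$ sets of size $t$ that partition $A$.

For the largest part, split $A$ into $2(m-1)$ blocks of size $t/2$, and split $B$ into four quarters. The quarters can be paired into two halves in three ways. Assign one of these ways to each block, using all three. For each block $A'$ and each of its two halves $B'$, one list is the complement of $A'\cup B'$.

No non-singleton part can be coloured with one colour. As there are $k+t$ colours, each of these parts uses exactly two. Two colours that are not both in $A$ lie in some set $A'\cup B'$, so the largest part uses two colours of $A$. Every other part uses at least one, which is impossible as $|A|=k$.
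\end{example}

\begin{example}
Let $s\ge1$ and let $k>2s$ be even. The graph $K_{5\star(s+1),2\star(k-2s-1),1\star s}$ has $2k+2s+3$ vertices. Take disjoint $k$-sets $A,B$, with halves $A_1,A_2$ and $B_1,B_2$. Give list $A$ to one vertex in each part, and list $B$ to the other vertex of each part of size 2. Give the lists $A_i\cup B_j$ to the other four vertices of each part of size 5. Each part uses exactly one colour of $A$, so each part of size 5 uses at least two colours of $B$. Hence $k+1$ colours of $B$ are needed.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor-Noel} from Theorem \ref{thm-main}]
For the lower bound, apply Ohba's result to $K_{3\star q,1\star(k-q)}$ with $q=(n-k-1)/2$, and add a vertex to a singleton part. The upper bound follows from Theorem \ref{thm-NWWZ} unless $n+k=3\ell+2$ for some $\ell\ge k$. In that case (A) would give
\[n+k\ge 2k+(m-1)q_m\ge 3\ell+(m-3)(\ell-k)+m-1,\]
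so $m=3$ and $n+k=2k+2q_3$. Condition (B) would give $n=2k+2$ with $k$ even. Either way $n+k$ would be even. So the graph is $\ell$-choosable.
\end{proof}

\section{Notation and reductions}\label{sec-notation}

An \emph{instance} $(G,L,\ell)$ consists of a complete $k$-partite graph $G$ with $n$ vertices, an integer $\ell\ge k$, and lists of size at least $\ell$. It is \emph{bad} if $G$ has no $L$-colouring. A \emph{$p$-part} is a part of size $p$, and $s$ is the number of singletons, that is, of $1$-parts. Put $d=\ell-k$, and call $e=n+k-3\ell$ the \emph{excess}. With sums over all parts,
\begin{equation}\label{eq-basic}
n=2\ell+d+e,\qquad \sum_P(|P|-1)=\ell+2d+e,\qquad \sum_P(|P|-2)=3d+e.
\end{equation}
By Theorem \ref{thm-NWWZ}, every bad instance has $e\ge2$.

For a set $W$ of vertices, let $L(W)$ be the union of its lists, and let $\sigma(W)=\sum_{v\in W}|L(v)|$. A \emph{common colour} of $W$ is a colour in all its lists. Let $\mu_y(W)$ be the number of vertices of $W$ whose lists contain the colour $y$. Let $C=L(V(G))$ and $N=|C|$. For $Z\subseteq C$, let $L^{-1}(Z)$ be the set of vertices whose lists meet $Z$.

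Each of the following steps turns a bad instance into a bad instance. Reductions of this kind are used in \cite{NRW,NWWZ}.
\begin{enumerate}
\item[(R1)] Delete a vertex, if the instance remains bad.
\item[(R2)] Among the non-singleton parts with a common colour, take a largest one. Delete it, remove one of its common colours from all lists, and decrease $\ell$ by $1$.
\item[(R3)] If $d\ge1$ and $\mu_y(P)\ge3$ for a part $P$, delete the vertices of $P$ whose lists contain $y$, remove $y$ from all lists, and decrease $\ell$ by $1$.
\end{enumerate}
No step increases the excess. Every step decreases it, except (R2) on a 2-part and (R3) on exactly three vertices that do not form a whole part. A step that deletes $p$ vertices decreases it by at least $p-3$. A bad instance is \emph{reduced} if neither (R1) nor (R2) applies.

The next lemma is a form of the Small Pot Lemma \cite{Kierstead,RS}; see also \cite{NRW}.

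\begin{lemma}\label{lem-pot}
In a reduced instance, $N<n$, and there is an injection $\phi:C\to V(G)$ with $y\in L(\phi(y))$ for all $y$.
\end{lemma}
\begin{proof}
By Hall's Theorem it suffices to show that $|L^{-1}(Z)|>|Z|$ for every non-empty $Z\subseteq C$. A minimal $Z$ for which this fails has $|L^{-1}(Z)|=|Z|$, and Hall's Theorem matches $Z$ to $L^{-1}(Z)$. The other vertices have an $L$-colouring, since (R1) does not apply, and it avoids $Z$. So $G$ is $L$-colourable, a contradiction.
\end{proof}

For $p\ge m\ge3$, let $i_m(p)$ be the least integer $i\ge1$ with $p<(m-1)(i+3)$. Put
\[T_m=k+\sum_{P:\,|P|\ge m}i_m(|P|),\]
so that $T_m\ge k+q_m$. In the colourings constructed later, a $p$-part is allowed $1+i_m(p)$ of the scarce colours. An $m$-part $P$ is \emph{short} if $\sigma(P)\le(m-1)(T_m-1)$.

\begin{lemma}\label{lem-short}
If an instance has a short $m$-part $P$, then $\sigma(P)\le m\ell+e$ and $e\ge m-1$. If also $T_m>k+q_m$, then $e\ge 3m-4$.
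\end{lemma}
\begin{proof}
For $p\ge m$ we have $p-1\ge(m-1)i_m(p)$. If $i_m(p)\ge2$, then $p-1\ge(m-1)i_m(p)+2m-3$. So (\ref{eq-basic}) gives
\[(m-1)T_m\le(m-1)(\ell-d)+\ell+2d+e\le m\ell+e,\]
and the right side can be lowered by $2m-3$ if $T_m>k+q_m$. Now use $m\ell\le\sigma(P)\le(m-1)(T_m-1)$.
\end{proof}

From now on $c$ is fixed, and we consider infinite sequences of bad instances with $e\le c$. The index of the sequence is suppressed. We pass to subsequences freely, so any given non-negative integer parameter may be assumed to be constant or to tend to infinity. Bounds written $O(\cdot)$ hold along the sequence, uniformly over parts, vertices and colours. The conclusions of the next two propositions are asserted for a subsequence.

\begin{proposition}\label{prop-two}
Suppose that $k\to\infty$ and all but $O(1)$ vertices lie in $2$-parts. Then either {\rm(B)} holds, or $s+d\ge1$ and $e\ge 2s+3d+3$.
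\end{proposition}

Call a part \emph{ordinary} if no colour lies in three of its lists.

\begin{proposition}\label{prop-three}
Suppose that the instances are reduced, and that either
\begin{enumerate}[\rm(a)]
\item $d=O(1)$ and $s\to\infty$, or
\item $d\to\infty$ and all but $O(1)$ vertices lie in ordinary parts.
\end{enumerate}
Then there is a constant $m\ge3$ such that all but $O(1)$ vertices lie in parts of size $1$ or $m$, and the number of short $m$-parts tends to infinity. In case {\rm(b)}, $m=3$.
\end{proposition}

\section{Graphs with most parts of size 2}\label{sec-two}

This section proves Proposition \ref{prop-two}. We first replace the 2-parts by two numerical constraints.

\begin{lemma}\label{lem-palettes}
Let $r\ge0$ and $K>2r$ be integers, and let $\ell$ be sufficiently large. Suppose that $H=K_{2\star(\ell-r)}$ has lists of size at least $\ell$, and that the two lists in each part are disjoint. Then there are disjoint $\ell$-sets $A,B$ of colours, possibly containing new colours, with the following property. If $|U|\le K$, $|U\cap A|\le r$ and $|U\cap B|\le r$, then $H$ has an $L$-colouring that avoids $U$.
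\end{lemma}
\begin{proof}
Call a non-empty vertex set $X$ \emph{dangerous} if $|L(X)|<|X|+K$. When at most $K$ colours are deleted, only dangerous sets can violate Hall's condition. A dangerous set is \emph{thick} if it contains a part, and \emph{thin} otherwise. A thick set has $|L(X)|\ge2\ell$, so it misses fewer than $K$ vertices. A thin set misses fewer than $K$ parts and has $|L(X)|<\ell+K$.

If thin sets $X_1$ and $X_3$ both intersect a thin set $X_2$, then $|L(X_1\cup X_3)|<\ell+3K<2\ell$. So $X_1\cup X_3$ contains no part. As $X_1$ and $X_3$ meet a common part, they intersect. Thus intersecting is an equivalence relation on thin sets, and the union of an equivalence class contains no part. Any three thin sets meet a common part, so there are at most two classes. We can therefore label the parts $\{u_i,v_i\}$ so that each thin set consists only of vertices $u_i$ or only of vertices $v_i$.

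If no dangerous set contains any $u_i$, replace all the lists $L(u_i)$ by a single set of $\ell$ new colours. Do the same for the $v_i$. This preserves the labelling property and the lists on the original dangerous sets, so it suffices to verify Hall's condition for the new lists. Now all but $K$ of the lists $L(u_i)$ lie in one set of at most $3\ell$ colours, and likewise for the lists $L(v_i)$. Choose independent random $r$-subsets $A_0,B_0$ of these two sets. For all but $2K$ indices $i$, the probability that
\[A_0\subseteq L(u_i)\quad\text{and}\quad B_0\subseteq L(v_i)\]
is at least a positive constant depending only on $r$. Fix $A_0,B_0$ for which this holds for at least $K$ indices. These sets are disjoint. Every thin set meets a part with such an index, and every thick set contains one.

Delete $A_0\cup B_0$ from all lists. A thin set keeps at least $\ell-r$ colours, since one of its lists avoids $A_0$ or $B_0$. A thick set keeps at least $2\ell-2r$. So the vertices have distinct representatives $\psi(v)\in L(v)\setminus(A_0\cup B_0)$. Let $A$ consist of $A_0$ and all $\psi(u_i)$, and let $B$ consist of $B_0$ and all $\psi(v_i)$. For a thin set $X$, the set $L(X)$ contains $|X|+r$ colours of $A$, or $|X|+r$ colours of $B$. For a thick set, it contains $|X|+2r$ colours of $A\cup B$. So Hall's condition holds after $U$ is deleted.
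\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-two}]
By (\ref{eq-basic}), $d=O(1)$. Call the parts of size at least 3 \emph{big}, let $a$ be their number, and put $r=a+s+d$. While some uncoloured 2-part has an unused common colour, give it that colour. Let $E$ be the set of colours so used, and put $\ell'=\ell-|E|$ and $L'(v)=L(v)\setminus E$. There remain $\ell'-r$ uncoloured 2-parts, each with disjoint $L'$-lists.

Suppose first that $\ell'=O(1)$. Set aside the vertices $v$ of big parts for which $|L'(v)|\to\infty$. The list of any other vertex of a big part contains all but $O(1)$ colours of $E$. So we can colour these vertices with one colour of $E$ for each big part, after uncolouring the $a$ parts that had these colours. The singletons and the uncoloured 2-parts form at most $\ell'$ parts, so they have an $L'$-colouring by Theorem \ref{thm-NRW}. It uses $O(1)$ colours, so the vertices set aside can be coloured greedily from $L'$. This is a contradiction.

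Hence $\ell'\to\infty$. If $E\neq\emptyset$, fix a 2-part $P_0$ that received a colour $y_0\in E$. Let $Z$ be the union of the big parts, the singletons and $P_0$. Apply Lemma \ref{lem-palettes} to the uncoloured 2-parts, with lists $L'$ and a constant $K>\max\{|Z|,2r\}$, to obtain $\ell'$-sets $A$ and $B$. The big parts and singletons then have no $L'$-colouring within the \emph{budget} of $r$ colours from $A$ and $r$ colours from $B$.

A vertex of $Z$ whose $L'$-list has unboundedly many colours outside $A\cup B$ can be given such a colour at the end. We may therefore treat its list as $A\cup B$. The \emph{type} of a colour is the set of vertices of $Z$ whose lists do not contain it. We may assume that the proportion of each type in $A$ converges, and likewise in $B$. Let $M_A,M_B$ be independent random types with these limiting distributions. Then
\begin{equation}\label{eq-prob}
\Pr(v\in M_A)+\Pr(v\in M_B)\le1\qquad\text{for all }v\in Z.
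\end{equation}
A colour of $A$ or $B$ is \emph{abundant} if its type has positive limiting proportion in that set. Abundant colours of prescribed types can always be chosen distinct, and different from any $O(1)$ given colours.

By (\ref{eq-prob}), each singleton has an abundant colour, and $\Pr(v\in M_A\cap M_B)\le1/4$. So any $p$ vertices in one part can be coloured with one abundant colour from each of $A$ and $B$, except for at most $\lfloor p/4\rfloor$ vertices whose lists miss both colours. For such a vertex both probabilities in (\ref{eq-prob}) are positive, so both are less than $1$. Its list therefore contains abundant colours of both $A$ and $B$.

Call a 4-part $Q$ \emph{awkward} if every such pair of abundant colours misses a vertex of $Q$. Then all the probabilities in (\ref{eq-prob}) equal $1/2$ on $Q$, and $|Q\cap M_A\cap M_B|=1$ always. Fixing $M_A$ and averaging over $M_B$ gives $|Q\cap M_A|=2$. Thus the possible sets $Q\cap M_A$ form a graph on $Q$ with a fractional perfect matching. This graph is not a star or a triangle, so it has two disjoint edges. Hence $Q$ can be coloured with two abundant colours of $A$, and similarly with two of $B$.

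\medskip\noindent{\bf Case 1:} $s+d\ge1$.

Colour the singletons, and allot one colour of $A$ and one of $B$ to each big part. This leaves $s+2d\ge1$ units of the budget. Each awkward part in turn takes two colours from a side that has a unit left, and returns its unit on the other side. The total left does not change. Since we cannot finish the colouring, $\sum_{|P|\ge5}\lfloor |P|/4\rfloor\ge s+2d+1$. As $p-2\ge3\lfloor p/4\rfloor$ for $p\ge5$, (\ref{eq-basic}) gives
\[s+3d+e=\sum_{|P|\ge3}(|P|-2)\ge3(s+2d+1),\]
which is the required bound.

\medskip\noindent{\bf Case 2:} $s=d=0$.

Suppose that (B) fails, so all parts have size at most 4. Two awkward parts can be coloured within their joint budget, one from $A$ and one from $B$. So the number of awkward parts is odd, and one of them, $Q$, is left with a budget of one colour from each side. Since (B) fails, $\ell=k$ is odd.

If an $L'$-list in $Q$ had a colour outside $A\cup B$, we could use it and colour the other three vertices with two abundant colours. So these lists lie in $A\cup B$. Every pair in $A\times B$ misses one of them, so
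\[\ell'^2\le\sum_{v\in Q}|A\setminus L'(v)|\,|B\setminus L'(v)|\le 4(\ell'/2)^2.\]
Equality forces $\ell'$ to be even and $|L'(v)|=\ell'$ for all $v\in Q$. Hence $E\ne\emptyset$, and $E\subseteq L(v)$ for all $v\in Q$. Give $y_0$ to $Q$, and colour $P_0$ with the budget of $Q$. This is a contradiction.
\end{proof}

\section{Colours that may be given to any vertex}\label{sec-near}

In this section and the next we assume hypothesis (a) of Proposition \ref{prop-three}. Put $c_0=n-2\ell$, so $2\le c_0=O(1)$.

\begin{lemma}\label{lem-A}
There is a set $A\subseteq C$ of $\ell$ colours such that, in every partial $L$-colouring that colours no singleton, there are more uncoloured vertices than unused colours of $A$.
\end{lemma}

For $F\subseteq C$, an \emph{$F$-colouring} is a proper colouring $f:V(G)\to C$ such that, whenever $f(v)\notin L(v)$, the colour $f(v)$ lies in $F$ and is used only on $v$. These are the near acceptable colourings of \cite{NRW,ZZ}, with $F$ in place of the frequent colours. Let $F$ be a maximal set for which there is no $F$-colouring. Put $\gamma=n-N$, and let $n_4$ be the number of vertices in parts of size at least 4.

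\begin{claim}\label{clm-violator}
For each $y\in C\setminus F$ there is a set $Y$ with $F\subseteq Y\subseteq C\setminus\{y\}$ and $j:=|Y|-\ell\ge0$ such that the following hold, where $z$ is the number of singletons whose lists are not contained in $Y$.
\begin{enumerate}[\rm(1)]
\item The colour $y$ lies in at most $n-\ell-j$ lists.
\item $z<\max\{c_0,\gamma\}$.
\item If $j<2\ell-N$, then $z<\max\{c_0,n_4\}$.
\end{enumerate}
\end{claim}
\begin{proof}
Take an $(F\cup\{y\})$-colouring $f$. While some colour $x$ is unused, recolour the vertex $\phi(x)$ of Lemma \ref{lem-pot} with $x$. Each step increases the number of colours $x$ with $f(\phi(x))=x$, so we may assume that $f$ uses all $N$ colours. The class of $y$ is a single vertex $v^*$ with $y\notin L(v^*)$.

Join each colour class to its common colours, and join each one-vertex class also to all colours of $F$. Then $f$ matches every class except $\{v^*\}$, and no matching covers all classes. Let $X$ be the set of classes reachable from $\{v^*\}$ by alternating paths, and let $Y$ be its neighbourhood. Then $F\cup L(v^*)\subseteq Y$, $y\notin Y$ and $|X|=|Y|+1$. The classes outside $X$ are coloured from their lists, with colours outside $Y$. Each class in $X$ has a vertex whose list misses $y$, which gives (1).

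Let $g$ be the number of classes in $X$ of size at least 2, so $g\le\gamma$. Let $g_3$ be the number of 3-parts that contain such a class but no one-vertex class of $X$. Uncolour the one-vertex classes of $X$. There are at most $n-2g-z$ of them, and they lie in at most $k-z-g_3$ parts. Their lists lie in $Y$, so each has at least $\ell-g$ unused colours. If $z\ge c_0$ and $z\ge g-g_3$, then Theorem \ref{thm-NRW} completes an $L$-colouring. Hence $z<\max\{c_0,g-g_3\}$, which gives (2).

If a 3-part consists of two classes of $X$, their sets of common colours are disjoint and have sizes at least $\ell$ and $2\ell-N$. This is impossible when $j<2\ell-N$. As no part of size 2 or 3 is a single class, we then have $g-g_3\le n_4$. This gives (3).
\end{proof}

\begin{claim}\label{clm-F}
$|F|\ge\ell-s$.
\end{claim}
\begin{proof}
Suppose not. Choose $y\in C\setminus F$ lying in as many lists as possible, and take $Y,j,z$ from Claim \ref{clm-violator}. No non-singleton part has a common colour, so every colour lies in at most $n-(k-s)=\ell+s+O(1)$ lists. By (1),
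\[n\ell\le |F|(\ell+s)+(N-|F|)(\ell-j)+O(\ell).\]
Hence $\gamma\ell+(N-|F|)j\le(\ell-s)s+O(\ell)$. In particular $\gamma\le s+O(1)$, so $N-|F|\ge\ell+s-\gamma\ge\ell-O(1)$. Therefore
\begin{equation}\label{eq-global}
\gamma+j\le s-s^2/\ell+O(1).
\end{equation}

By (2), applied to each colour outside $F$, every such colour lies in the lists of at most $\gamma+c_0$ singletons. On the other hand, $s-z$ singletons each have at least $\ell-|F|$ of the $\ell-|F|+j$ colours of $Y\setminus F$. Since $\ell-|F|>s$, averaging gives
\begin{equation}\label{eq-local}
\gamma+c_0\ge\frac{(s-z)s}{s+j}\ge s-z-j.
\end{equation}
If $\gamma=O(1)$, then $z=O(1)$ and $j\le s+O(1)$, and the first inequality contradicts $s\to\infty$.

So $\gamma\to\infty$. Then $N<2\ell$, so there is no 2-part, and $n\ge s+3(k-s)+n_4/4$. This gives $2s-\ell\ge n_4/4-O(1)$. By (2), (\ref{eq-global}) and (\ref{eq-local}), we have $\gamma>z\ge s^2/\ell-O(1)$. Substituting in (\ref{eq-global}) gives
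\[j+\frac{s}{\ell}(2s-\ell)\le O(1).\]
Thus $j$, $2s-\ell$ and $n_4$ are bounded. Since $2\ell-N\to\infty$, (3) gives $z=O(1)$. This contradicts $z\ge s^2/\ell-O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-A}]
Take $F_0\subseteq F$ of size $\ell-s$. Choose distinct colours $y_v\in L(v)\setminus F_0$ for the $s$ singletons $v$, and let $A$ consist of $F_0$ and these colours. Suppose that a partial colouring violates the lemma. Give each singleton $v$ the colour $y_v$ if it is unused. The vertices still uncoloured are no more numerous than the unused colours of $F_0$. So there is an $F$-colouring, a contradiction.
\end{proof}

\section{The case that $\ell-k$ is bounded}\label{sec-bounded}

This section proves Proposition \ref{prop-three} under hypothesis (a). Here the letters $P$ and $Q$ denote non-singleton parts. Let $A$ be given by Lemma \ref{lem-A}, and let $B=C\setminus A$. For a subset $W$ of a part, put
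\[b(W)=\sum_{v\in W}|L(v)\cap B|=\sum_{y\in B}\mu_y(W).\]
Since $|A\setminus L(v)|\le b(v)$, the set $W$ has at least $\ell-b(W)$ common colours in $A$. In particular, $b(P)\ge\ell$ for every $P$.

\subsection{The sizes of the parts}

A \emph{$B$-colouring} will mean a partial $L$-colouring that uses only colours of $B$ and colours no singleton. Let $M$ be the largest number of vertices that it can colour, and put $D=n-\ell-M$. Thus $\ell-D=M-c_0$.

Consider a maximum $B$-colouring. Let $S_y$ be the set of vertices of colour $y$, let $w_y=|S_y|$, and let $R_P$ be the set of uncoloured vertices in $P$. By (\ref{eq-basic}),
\begin{equation}\label{eq-R}
\sum_P(|R_P|-1)=D+d.
\end{equation}
If disjoint sets $W_1,\ldots,W_h$, each inside some $R_P$, have distinct common colours in $A$, then Lemma \ref{lem-A} gives
\begin{equation}\label{eq-saving}
\sum_{i=1}^h(|W_i|-1)<D.
\end{equation}
In particular $D\ge1$.

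To \emph{move} $y$ to an uncoloured subset $W$ of a part is to uncolour $S_y$ and give $y$ to all vertices of $W$ whose lists contain it. A subset $W$ of a non-singleton part is \emph{exposed} if it is uncoloured in some $B$-colouring with the same numbers $w_y$. By maximality, a colour used on a part lies in no list of an uncoloured vertex of that part. Also by maximality, an exposed set has $\mu_y(W)\le w_y$ for all $y\in B$, and so $b(W)\le M$.

A non-empty exposed set $W$ is \emph{mergeable} if $|W|=1$ or $b(W)\le M-c_0$, and \emph{tight} otherwise. A mergeable set of size at least 2 has at least $D$ common colours in $A$. A tight set satisfies
\begin{equation}\label{eq-tight}
\sum_{y\in B}\bigl(w_y-\mu_y(W)\bigr)<c_0,
\end{equation}
and all terms of this sum are non-negative.

\begin{claim}
$D=O(1)$, and hence $M=\ell+O(1)$.
\end{claim}
\begin{proof}
Assume that $D\ge2c_0$. Then each tight set has at least $\ell-M\ge c_0$ common colours in $A$. Suppose that at most $c_0$ of the sets $R_P$ are tight. Give distinct common colours to the sets $R_P$ of size at least 2, starting with the tight ones. By (\ref{eq-R}) we can continue until (\ref{eq-saving}) is violated.

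So more than $c_0$ of these sets are tight. Fix a tight $R_P$. By (\ref{eq-tight}) there is $Q\ne P$ such that $R_Q$ is tight and $\mu_y(R_P)=w_y$ for every colour $y$ used on $Q$. Moving such a colour to $R_P$ shows that $R_Q\cup S_y$ is exposed, so $b(S_y)<c_0$. By (\ref{eq-tight}) for $R_Q$, fewer than $c_0$ colours are used on $Q$. Hence $\ell\le b(Q)\le M+c_0^2$, and $D\le c_0+c_0^2$.
\end{proof}

Every tight set splits into two mergeable sets. Indeed, we can split off a vertex with $b(v)\ge c_0$ or, if there is none, a subset $W'$ with $c_0\le b(W')<2c_0$. Define the \emph{cost} $x_P$ of $P$ to be $0$, $1$ or $2$ according as $R_P$ is empty, mergeable or tight. Any $D$ or fewer mergeable sets of size at least 2 have distinct common colours in $A$. So (\ref{eq-saving}) gives
\[\sum_P(|R_P|-x_P)<D\]
for every maximum $B$-colouring. Hence every exposed set has at most $D+1$ vertices and, by (\ref{eq-R}), some part has cost 2.

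Now choose the maximum $B$-colouring so that the total cost is least and, subject to this, so that as few parts as possible have cost 2. Fix a part $P^*$ of cost 2, and let $B_0$ be the set of used colours. By (\ref{eq-tight}) for $R_{P^*}$, all $w_y$ are bounded.

A colour $y\in B_0$ \emph{fits} a tight set $W$ if $\mu_y(W)=w_y$ and $y\in L(v)$ for some $v\in W$ with $b(v)\ge c_0$. In that case the vertices of $W$ whose lists miss $y$ form an empty or mergeable set. By (\ref{eq-tight}) and $|W|\le D+1$, all but $O(1)$ colours of $B_0$ fit $W$.

Let $B_1$ be the set of colours that fit $R_{P^*}$. None of them is used on $P^*$. For $y\in B_1$ used on $Q$, put $W_y=R_Q\cup S_y$. Moving $y$ to $R_{P^*}$ shows that $W_y$ is exposed. In fact $W_y$ is tight, since otherwise this move would reduce the number of parts of cost 2 without increasing the total cost.

\begin{claim}\label{clm-alone}
All but $O(1)$ colours of $B_0$ are the only colour used on their part.
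\end{claim}
\begin{proof}
Let $\eta=1/(4D+4)$. Call $y_1\in B_1$ \emph{versatile} if there are at most $\eta^2\ell$ colours $y\in B_1$ such that $y_1$ does not fit $W_y$. There are only $O(\ell)$ such pairs $(y_1,y)$ in total, so all but $O(1)$ colours of $B_1$ are versatile. As $|B_0\setminus B_1|=O(1)$, it suffices to show that a versatile colour $y_1$ does not share its part $Q$ with another colour $y_2\in B_1$.

Suppose that it does. If $b(S_{y_2})>\eta\ell$, choose $v\in S_{y_2}$ with $b(v)\ge4\eta^2\ell$. Otherwise choose $v\in W_{y_1}$ with $b(v)\ge2\eta\ell$. These choices are possible because exposed sets have at most $D+1$ vertices and $b(W_{y_1})\ge\ell/2$. Since $v$ lies in an exposed set, $L(v)\cap B\subseteq B_0$. So there is $y_3\in L(v)\cap B_1$, different from $y_1$, such that $y_3$ fits $W_{y_1}$ and $y_1$ fits $W_{y_3}$. The colour $y_3$ is used on a part $Q'\ne P^*$. Also $Q'\ne Q$, since otherwise we could move $y_1$ to $R_{P^*}$ and then extend the class of $y_3$ into $W_{y_1}$.

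Uncolour $S_{y_1}$, $S_{y_2}$ and $S_{y_3}$. Then move $y_2$ to $R_{P^*}$, move $y_1$ to $W_{y_3}$, and move $y_3$ to $W_{y_1}\cup S_{y_2}$. The new colouring colours $M+\mu_{y_3}(S_{y_2})$ vertices. Hence $v\notin S_{y_2}$, and so $b(S_{y_2})\le\eta\ell$. As $W_{y_2}$ is tight, $R_Q$ is not empty, so the old cost of $Q$ is at least 1. The new uncoloured set of $Q$ has $b$-value at most $M+\eta\ell-2\eta\ell$, so its new cost is at most 1. The new costs of $P^*$ and $Q'$ are also at most 1. Thus the total cost has not increased, and fewer parts have cost 2. This is a contradiction.
\end{proof}

A part with $R_P=\emptyset$ carries at least two colours, so there are $O(1)$ such parts. By (\ref{eq-R}), all but $O(1)$ parts $P$ have $|R_P|=1$. So all but $O(1)$ vertices lie in singletons or in parts $Q$ that carry exactly one colour $y$, with $y\in B_1$ and $|Q|=w_y+1$. Each such $Q$ equals $W_y$, so it is tight.

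Let $Q$ be a smallest such part, and let $m=|Q|$, which we may take to be constant. By (\ref{eq-tight}), all but $O(1)$ colours satisfy $w_y=\mu_y(Q)\le m-1$. Hence all but $O(1)$ of these parts have size $m$. Call those of size $m$ \emph{typical}. Since $s\to\infty$, (\ref{eq-basic}) gives $m\ge3$. This proves the first assertion of Proposition \ref{prop-three}.

\subsection{Many parts are short}

We have shown that $w_y=m-1$ for all but $O(1)$ colours of $B_0$, so $|B_0|=\ell/(m-1)+O(1)$. A typical part $Q$ is tight, and so it has the following properties.
\begin{itemize}
\item $L(Q)\subseteq A\cup B_0$, and $\mu_y(Q)=m-1$ for all but $O(1)$ colours $y\in B_0$.
\item If $v\in Q$ maximizes $b(v)$, then $Q-v$ has at least $\ell/m-O(1)$ common colours in $A$.
\end{itemize}
Suppose that only $O(1)$ of the $m$-parts are short, and cease to call these typical. For typical $Q$ we then have $b(Q)\ge\sigma(Q)-(m-1)\ell>(m-1)(T_m-\ell-1)$. Therefore
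\begin{equation}\label{eq-enough}
|L(Q)\cap B_0|\ge T_m-\ell=\sum_{|P|\ge m}i_m(|P|)-d.
\end{equation}

We build a new partial colouring that colours no singleton. The \emph{load} of a non-singleton part is the number of its uncoloured vertices plus the number of colours of $A$ used on it. We shall make the total load at most $(k-s)+d=\ell-s$, which contradicts Lemma \ref{lem-A}.

A vertex of a non-typical part with unboundedly many colours outside $A\cup B_0$ receives one of them at the end, and we ignore it until then. Every other list in a non-singleton part has $O(1)$ colours outside $A\cup B_0$. So it misses at most $|B_0|+O(1)$ colours of $A\cup B_0$.

\medskip\noindent{\bf Step 1.} Let $P$ be a non-typical part of size $p\ge m$, and let $i=i_m(p)$. Choose one colour from $A$ and $i$ colours from $B_0$, independently and uniformly. If $L(v)$ contains a proportion $\beta$ of $B_0$, then $|A\setminus L(v)|\le\beta|B_0|+O(1)$. So it misses all the chosen colours with probability at most
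\[\frac{\beta(1-\beta)^i}{m-1}+o(1)\le\frac{1}{(m-1)(i+3)}+o(1),\]
because $\beta(1-\beta)^i\le 1/(2i+2)$. Since $p<(m-1)(i+3)$, the chosen colours meet all the lists with probability bounded away from zero. Hence we can colour all these parts with disjoint sets of colours in this way. Each has load at most 1.

\medskip\noindent{\bf Step 2.} In each of $d$ typical parts, give $m-1$ vertices an unused common colour of $A$. These parts have load 2.

\medskip\noindent{\bf Step 3.} Take the other typical parts $Q$ in turn. Give each an unused colour $y\in L(Q)\cap B_0$, on all vertices that allow it, choosing $\mu_y(Q)=m-1$ if possible. By (\ref{eq-enough}) this can be done. Also by (\ref{eq-enough}), there are always at least as many unused colours in $B_0$ as parts still waiting. So all but the last $O(1)$ parts get a colour with $\mu_y(Q)=m-1$. Call these parts \emph{served}. They have load 1.

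\medskip\noindent{\bf Step 4.} There remain $O(1)$ parts: the unserved parts of Step 3, and the non-singleton parts of size less than $m$. In each, at most $m-1$ vertices are still to be coloured. They have at least
\[\ell+|B_0|-(m-1)|B_0|-O(1)=|B_0|-O(1)\]
common colours in $A\cup B_0$. Give these sets distinct common colours, each either unused or used on a served part. In the first case the load is at most 1. In the second case the load is 0, and we recolour the served part as in Step 2, which raises its load by 1.

\medskip
The total load is at most $(k-s)+d$. This contradiction proves Proposition \ref{prop-three} under hypothesis (a).

\section{The case that $\ell-k$ is unbounded}\label{sec-large}

This section proves Proposition \ref{prop-three} under hypothesis (b). A colour is \emph{double} in a part if it lies in exactly two of its lists. An ordinary part $P$ has $|P|\ell\le2N$, and it has at least $|P|\ell-N$ double colours. By Lemma \ref{lem-pot}, $N<n\le3\ell-k+c$. So ordinary parts have size at most 6. This forces $k\to\infty$, so $N<3\ell$ and they have size at most 5.

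\begin{claim}
Ordinary parts have size at most $4$.
\end{claim}
\begin{proof}
Otherwise $n>N\ge5\ell/2$ and $k\le\ell/2+c$. So all but $O(1)$ parts are ordinary 5-parts, and each has at least $2\ell$ double colours. In each of $h=\lfloor\ell^{1/3}\rfloor$ such parts, choose a double colour independently at random and use it on two vertices. With probability $1-o(1)$ these colours are distinct. By Chernoff's bound, applied to an $\ell$-subset of each list, with probability $1-o(1)$ every list keeps at least $\ell-0.6h\ge k$ colours. What remains is a bad instance of excess at most $c-2h+1.8h<2$, a contradiction.
\end{proof}

Write $q=q_3$. By the claim and (\ref{eq-basic}), we have $k\ge3\ell/5-O(1)$, $q\ge3d/2-O(1)$ and $T_3=k+q+O(1)$. The number $n+k-2(k+q)$ counts each 2-part once and each $p$-part with $p\ge4$ exactly $p-3$ times. Hence
\begin{equation}\label{eq-few}
\text{if }2T_3\ge3\ell-O(1),\text{ then all but $O(1)$ vertices lie in parts of size 1 or 3.}
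\end{equation}
A short 3-part gives $2T_3\ge3\ell$. So it suffices to derive a contradiction from the assumption that only $O(1)$ of the 3-parts are short.

Call the short 3-parts and the non-ordinary parts \emph{exceptional}. Fix a constant $K\ge c$ that bounds their total size. Let $T=\max\{T_3,\lceil3\ell/2\rceil\}$. The proof of Lemma \ref{lem-short} gives $2T\le3\ell+c$. Every non-exceptional 3-part has $\sigma(P)\ge2T-1$. By shortening its lists, we may assume in addition that each has at most $\ell+c$ colours. A non-exceptional 3-part has at least $k-c$ double colours, and a non-exceptional 4-part has at least $\ell+k-c$.

\subsection{A partition of the vertices}

Divide the non-exceptional parts of size 3 and 4 into groups. Declare $d-K$ of them \emph{free}, taking as many 4-parts as possible. Declare $4K$ of the remaining 3-parts \emph{spare}, or all of them if there are fewer. The remaining 4-parts are \emph{fixed}. Order the remaining 3-parts by increasing value of
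\[\lambda(P)=\max\bigl\{|L(u)\cap L(v)|+|L(w)|: P=\{u,v,w\}\bigr\}.\]
Let $r\ge0$ be least such that all but the first $r$ of them have $\lambda\ge T-r$. The first $r$ are \emph{unmerged}, and the others are \emph{fixed}.

By the minimality of $r$, an unmerged part has $\lambda(P)\le T-r$. So for distinct vertices $u,v$ in it,
\begin{equation}\label{eq-unmerged}
\begin{aligned}
|L(u)\cup L(v)|&\ge\sigma(P)-\lambda(P)\ge T+r-1,\\
|L(P)|&\ge2\sigma(P)-3\lambda(P)\ge T+3r-2.
\end{aligned}
\end{equation}

Let $f$ be the number of fixed 4-parts, and put $t=\lfloor(\ell+k-c)/6\rfloor=\ell/3-d/6-O(1)$. If $f>0$, there are at least $f+d-K$ parts of size 4, and (\ref{eq-basic}) gives $f\le(\ell-d)/3+O(1)$ and $2q\le\ell+d+O(1)$. Since $q\le\ell-d$, the latter gives $q\le2\ell/3+O(1)$. As $d\to\infty$, we obtain
\begin{equation}\label{eq-t}
f+4K\le t,\qquad\text{and}\qquad q+K\le\ell-t\ \text{ if }f>0.
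\end{equation}

We now partition each part into \emph{classes}. The list of a class is its set of common colours. Vertices not mentioned below form classes on their own. We reserve distinct common colours for the classes of size at least 2, other than the second pairs in item 2, in the following order. The treatment of 4-parts follows \cite{NWWZ}.
\begin{enumerate}
\item Partition the exceptional parts in any way such that their classes have distinct common colours. Two choices will be used below.
\item In each fixed 4-part, merge a pair with the most common colours. It has at least $t$ of them, so one can be reserved by (\ref{eq-t}). If the other two lists have a union of size less than $\ell+t$, merge those two vertices as a \emph{second pair}. Both pairs then have more than $\ell-t$ common colours. In all cases, any two classes of the part together have at least $\ell+t$ colours.
\item In each fixed 3-part, merge a pair attaining $\lambda(P)$. The two classes together have at least $T-r$ colours, and the pair has at least $T-r-\ell-c$. Items 1--3 require at most
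\[K+q-(d-K)-4K-r\le T-\ell-r-2K\]
reservations, so they can all be made.
\item In each spare part, merge a pair with at least $4K$ common colours, one of them unreserved. This is possible because the part has at least $3\ell/5-O(1)$ double colours, while at most $q-d+2K\le\ell/2+O(1)$ colours are reserved.
\item In a free 4-part, call a pair \emph{good} if it has at least as many common colours as the complementary pair. At least $(\ell+k-c)/2>k+K$ colours are common to a good pair. Merge a good pair that has an unreserved one.
\item In each free 3-part, merge any pair with an unreserved common colour. If there is none, merge nothing. This happens only once $k-c$ colours are reserved, so for at most $K+c$ parts. Such a part has at most $k+K$ double colours, so $|L(P)|\ge3\ell-k-K\ge2\ell$.
\end{enumerate}

Three classes of a fixed or free 4-part together have at least $2\ell$ colours. This is because the merged pair is good and its list is disjoint from the other two lists. Also, at least $d+c$ pairs have been merged. If there are $4K$ spare parts, this follows from items 4--6. Otherwise at least $q-O(1)$ pairs have been merged. So there are at most $2\ell$ classes.

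\subsection{Applying Hall's Theorem}

Since the instance is bad, there is a set $X$ of classes such that the union $Y$ of their lists has $|Y|<|X|\le2\ell$. So $X$ has at most one class in each 2-part, and at most two in each free, spare or fixed part.

We have $|Y|\ge\ell$. Otherwise $X$ has no one-vertex class and at most one class in each fixed 4-part, so $|X|\le q+K$. Because of the reserved colours, $X$ contains a second pair. Then $|Y|>\ell-t$, contrary to (\ref{eq-t}).

Say that a part \emph{contributes} $h-1$ if it has $h\ge1$ classes in $X$, and $0$ if it has none. Then $|X|$ is at most $k$ plus the total contribution. The free and exceptional parts contribute at most $d$. If a spare part contributes, then $|Y|\ge\ell+4K$. If a fixed 4-part contributes, then $|Y|\ge\ell+t\ge\ell+4K+f$. Since $|X|>|Y|$, some fixed 3-part or unmerged part must contribute.

Let $\xi$ be the contribution of the exceptional parts minus the sum of their numbers $i_3(|P|)$, so $\xi\le K$. By item 3 and (\ref{eq-unmerged}), one of the following holds.
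\begin{itemize}
\item No unmerged part contributes. Then $|X|\le T_3+\xi-r$ and $|Y|\ge T-r$.
\item Some unmerged part contributes 1, and none contributes 2. Then $|X|\le T_3+\xi$ and $|Y|\ge T+r-1$.
\item Some unmerged part contributes 2. Then $|X|\le T_3+\xi+r$ and $|Y|\ge T+3r-2$.
\end{itemize}
In the last two cases $1\le r\le K$. Each fixed 3-part that does not contribute lowers the bound on $|X|$ by 1. So in every case,
\begin{equation}\label{eq-xi}
0\le T-T_3<\xi\le K,\qquad |Y|\le T-r+3K,
\end{equation}
and all but at most $K$ fixed 3-parts contribute.

First let every exceptional vertex be a class on its own, and let $Y_0$ be the resulting set $Y$. By (\ref{eq-xi}), $T_3=3\ell/2+O(1)$. Hence $q-d=\ell/2+O(1)$, and $f=O(1)$ by (\ref{eq-few}). Every non-exceptional 3-part has $\lambda\ge\ell+(k-c)/3\ge6\ell/5-O(1)$, so $r\le3\ell/10+O(1)$. Therefore the number of fixed 3-parts tends to infinity.

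The classes in item 3 can be kept the same for every choice in item 1. So for any other choice, $Y$ and $Y_0$ both contain the lists of the two classes of some fixed 3-part. Then $|Y\cap Y_0|\ge T-r$, and (\ref{eq-xi}) gives $|Y\setminus Y_0|\le3K$.

Call an exceptional vertex \emph{confined} if its list has at most $3K$ colours outside $Y_0$. Since $|Y_0|\le3\ell/2+O(1)$, a random colour of $Y_0$ misses such a list with probability at most $1/3+o(1)$. An exceptional $p$-part, with $i=i_3(p)$, has $p<2(i+3)\le3^{i+1}$. So, with probability bounded away from zero, $i+1$ random colours meet the lists of all its confined vertices. We can therefore partition these vertices into at most $i+1$ classes, using distinct common colours across all exceptional parts. Leave the other exceptional vertices as classes on their own.

For this second choice, a vertex that is not confined cannot be a class of $X$. So $\xi\le0$, contrary to (\ref{eq-xi}). This completes the proof of Proposition \ref{prop-three}.

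\section{Proof of Theorem \ref{thm-structure}}\label{sec-final}

Suppose that the theorem fails for some $c$. Taking a counterexample for each $K$ gives a sequence of bad instances $(G,L,\ell)$ with $e\le c$ and $n\to\infty$. It suffices to show that a subsequence satisfies the conclusion with $O(1)$ in place of $K$.

If each colour is assigned to a random part, a given vertex has no colour assigned to its own part with probability at most $\exp(-\ell/k)$. Hence $\exp(\ell/k)\le n\le3\ell+c$, and so $k\to\infty$.

Apply the reductions for as long as possible, in this order of priority: (R1), then (R2) on a part of size at least 3, then (R3), then (R2) on a 2-part. Let $H$ be the final instance. Each step deletes $O(1)$ vertices, and at most $c$ steps decrease the excess. By the order of priority, (R3) never deletes a whole part, so it lowers $d$ by 1. Only (R1) can raise $d$, and it does so by at most 1.

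\medskip\noindent{\bf Case 1:} $s(H)+d(H)=O(1)$.

By (\ref{eq-basic}), all but $O(1)$ vertices of $H$ lie in 2-parts. Let $G_1$ be the instance just before the first use of (R2) on a 2-part, or $H$ if there is no such step. If $d(G_1)\ge1$, all parts of $G_1$ are ordinary, and (R3) is not used again. If $d(G_1)=0$, it is used at most $c$ more times. So all but $O(1)$ later steps delete 2-parts, and all but $O(1)$ vertices of $G_1$ lie in 2-parts. Also $G_1$ has at least $k-c$ parts.

Suppose that at least $3c$ steps precede $G_1$, and let $G_2$ be the instance $3c$ steps before it. At least $2c$ of these steps are (R3), so $d(G_2)\ge c$. Proposition \ref{prop-two} applies to $G_2$ and shows that its excess is at least $3c+3$, a contradiction. So all but $O(1)$ vertices of $G$ lie in 2-parts. Proposition \ref{prop-two}, applied to $G$, gives the conclusion with $m=2$.

\medskip\noindent{\bf Case 2:} $s(H)+d(H)\to\infty$.

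If $d(H)\ge1$, all parts of $H$ are ordinary. So Proposition \ref{prop-three} applies to $H$ and gives an integer $m\ge3$. By Lemma \ref{lem-short}, $m\le e+1$.

Let $P$ be a short $m$-part of $H$, and consider the steps taken while $P$ is already a whole part. During these steps $\sigma(P)-m\ell$ is non-negative and never decreases. By Lemma \ref{lem-short} it ends at most $c$. A step that preserves the excess is taken only when $P$ has no common colour, and so it increases $\sigma(P)-m\ell$. Hence there are at most $2c$ of these steps.

Each step deletes vertices from only one part. So at most $2c+1$ short parts of $H$ come from larger parts of $G$. As the number of short parts tends to infinity, one of them is a part of $G$, and the whole process has at most $2c$ steps. Therefore all but $O(1)$ vertices of $G$ lie in parts of size 1 or $m$. Moreover, $m=3$ if $d\to\infty$ for $G$.

It remains to prove (i). Start again from $G$, and use only (R1) and (R2) to reach a reduced instance $H'$. At most $c$ of the $m$-parts are affected, so $H'$ has unboundedly many $m$-parts, and $s(H')+d(H')\to\infty$ by (\ref{eq-basic}). If $d(H')\to\infty$, then $m=3$, and the 3-parts of a reduced instance are ordinary. So Proposition \ref{prop-three} applies to $H'$, with the same $m$. As above, some short $m$-part $P$ of $H'$ is a part of $G$.

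If $T_m>k+q_m$ in $H'$, then $e\ge3m-4$ by Lemma \ref{lem-short}. Otherwise $H'$ satisfies
\begin{equation}\label{eq-lift}
\sigma(P)\le(m-1)(k+q_m-1).
\end{equation}
We undo the steps one at a time. Undoing (R1) preserves (\ref{eq-lift}). Undoing (R2) raises $k$ by 1, and raises $\sigma(P)$ by at most $m-1$ unless the restored colour is common to $P$. In that case the restored part is at least as large as $P$, so $q_m$ also rises by 1, while $\sigma(P)$ rises by $m\le2(m-1)$. Hence (\ref{eq-lift}) holds in $G$. Since $\sigma(P)\ge m\ell$, condition (A) holds. This proves Theorem \ref{thm-structure}, and with it Theorem \ref{thm-main}.

\medskip
Theorem \ref{thm-main} leaves finitely many complete multipartite graphs undecided. We know of no exception among them, but we have not proved that the hypothesis $n\ge n_0$ can be dropped. We have also not determined which spanning subgraphs of the graphs in Theorem \ref{thm-main} fail to be $\ell$-choosable.

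\end{document}
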